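# Entropic Kneser–Poulsen inequalities by dealing intervals into piles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aishwarya, Alam, Li, Myroshnychenko and Zatarain-Vera proved that linear and coordinatewise contractions of $X$ do not increase any Rényi entropy of $X+W$, assuming log-concavity and suitable symmetry. We give a short elementary proof. A greedy partition of a family of intervals reduces the theorem to the triangle inequality on the line. The proof needs no assumption on $X$, and it replaces log-concavity of $W$ by unimodality.

## 1. Introduction

Throughout, $X$ and $W$ are independent random vectors in $\mathbb R^d$, and $f_Y$ denotes the density of $Y$. The Rényi entropy of order $\alpha$ is
$$h_\alpha(Y)=\frac1{1-\alpha}\log\int f_Y^\alpha ,$$
with $h_0=\log\operatorname{vol}\{f_Y>0\}$, $h_1=-\int f_Y\log f_Y$ and $h_\infty=-\log\|f_Y\|_\infty$.

A density $f$ is *majorized* by a density $\tilde f$, written $f\preceq\tilde f$, if $\int_B f^*\le\int_B\tilde f^*$ for every ball $B$ centred at $0$. Here $f^*$ is the symmetric decreasing rearrangement of $f$.

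A *contraction* is a 1-Lipschitz map. A *strong contraction* satisfies $|T_j(x)-T_j(y)|\le|x_j-y_j|$ in every coordinate $j$. Equivalently, $T(x)=(\tau_1(x_1),\dots,\tau_d(x_d))$ for contractions $\tau_j$ of $\mathbb R$. Diagonal linear contractions are examples. A random vector is *unconditional* if its law is invariant under sign changes of the coordinates.

### Previous results

Motivated by the Kneser–Poulsen conjecture, the authors of [1] asked when $h_\alpha(T(X)+W)\le h_\alpha(X+W)$ holds for a contraction $T$. They settled several cases without designating one as the main theorem. We take the main theorem to be the following group of results, which gives their geometric corollaries.

**Theorem A** ([1]). *Let $X$ and $W$ be log-concave. Then $f_{X+W}\preceq f_{T(X)+W}$, and $h_\alpha(T(X)+W)\le h_\alpha(X+W)$ for all $\alpha\in(0,\infty)$, in each of the following cases.*

1. *$W$ is unconditional and $T$ is a diagonal linear contraction* (Theorem 2.5).
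2. *$W$ is radially symmetric and $T$ is an affine contraction* (Corollary 2.6).
3. *$X$ and $W$ are unconditional and $T$ is a strong contraction* (Theorem 2.9).

The proof of case 1 in [1] uses the Prékopa–Leindler inequality to show that the superlevel sets of $f_{X+W}$ are convex. It deforms these sets along shadow systems, checking that convexity survives each deformation. It concludes with a variational formula derived from the Hardy–Littlewood inequality. Case 3 has a separate proof. I know of no other proof of Theorem A. See [6, §6] for a recent survey.

Later work treats Gaussian $W$ and arbitrary contractions. Aishwarya and Li proved the Rényi entropy inequalities in this setting [2], with a moment assumption when $\alpha<1$. They then proved majorization for $d\le2$, and for continuous contractions in every dimension [3]. These results do not cover the general noise in Theorem A.

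### What is new

Call a Borel function $g\ge 0$ on $\mathbb R^d$ *coordinatewise decreasing* if, for each $j$, it is a nonincreasing function of $|x_j|$ when the other coordinates are fixed. Call it *radially decreasing* if it is a nonincreasing function of $|x|$.

**Theorem 1.** *Let $X$ be any random vector, and let $W$ have density $g$. Suppose that either*

- **(a)** *$g$ is coordinatewise decreasing and $T$ is a strong contraction, or*
- **(b)** *$g$ is radially decreasing and $T$ is an affine contraction.*

*Then*
$$\int\min(f_{T(X)+W},\,t)\ \le\ \int\min(f_{X+W},\,t)\qquad\text{for all }t>0. \tag{1}$$
*Consequently $f_{X+W}\preceq f_{T(X)+W}$, and $h_\alpha(T(X)+W)\le h_\alpha(X+W)$ for all $\alpha\in[0,\infty]$.*

For $\alpha=1$ we assume that both entropies exist in $[-\infty,\infty]$. This is automatic when $g$ is bounded, and in particular when $g$ is log-concave.

An even log-concave function on $\mathbb R$ is nonincreasing in $|x|$. So an unconditional log-concave density, in its upper semicontinuous version, is coordinatewise decreasing. Likewise a radially symmetric one is radially decreasing. Hence Theorem 1 contains all three cases of Theorem A.

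The proof uses no Prékopa–Leindler inequality, rearrangement inequality or shadow system, and it treats cases 1 and 3 together. Its ingredients are known, and we prove them all:

- The Kneser–Poulsen inequality on the line is classical [9].
- Bezdek and Naszódi [7] lifted it, one coordinate at a time, to unions of unconditional convex bodies.
- The partition of intervals that we use is a standard colouring fact. See de Werra [5], and also [4] and [8, §5].

The new observation is that this partition upgrades the inequality for unions to full majorization.

## 2. The lemma on intervals

**Lemma 2.** *Let $\tau$ be a contraction of $\mathbb R$. For $1\le i\le N$ let*
$$I_i=[c_i-r_i,\ c_i+r_i],\qquad J_i=[\tau(c_i)-r_i,\ \tau(c_i)+r_i],$$
*where $r_i\ge0$. Then for every integer $k\ge1$,*
$$\int\min\Big(\sum_i\mathbf 1_{J_i},\,k\Big)\le\int\min\Big(\sum_i\mathbf 1_{I_i},\,k\Big).$$

*Proof.* First let $k=1$, so that we are comparing the lengths of the two unions. Let $[c-R,c+R]$ be a component of $\bigcup I_i$. If it contains $I_i$, then
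$$|\tau(c_i)-\tau(c)|+r_i\le|c_i-c|+r_i\le R,$$
so $J_i\subseteq[\tau(c)-R,\tau(c)+R]$. Thus $\bigcup J_i$ is covered by one translate of each component of $\bigcup I_i$. This proves the case $k=1$.

For general $k$, number the $J_i$ in order of their left endpoints. Deal them in this order into $k$ piles, **always placing the next interval on a pile that reaches least far to the right**. The reach of a pile is its largest right endpoint, or $-\infty$ if the pile is empty.

We claim that every point $z$ is covered by exactly $\min(\sum_i\mathbf 1_{J_i}(z),k)$ piles. This is clear if the intervals containing $z$ lie in different piles. Otherwise $z\in J_i\cap J_j$ for some $i<j$ in the same pile. Just before $J_j$ was dealt, that pile had reach at least $z$, so by the rule every pile did. Every interval dealt by then starts no later than $J_j$, hence no later than $z$. So all $k$ piles cover $z$, and the claim holds in this case too.

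Let $P_1,\dots,P_k$ be the index sets of the piles. Then
$$\int\min\Big(\sum_i\mathbf 1_{J_i},k\Big)
=\sum_{p=1}^k\Big|\bigcup_{i\in P_p}J_i\Big|
\le\sum_{p=1}^k\Big|\bigcup_{i\in P_p}I_i\Big|
\le\int\min\Big(\sum_i\mathbf 1_{I_i},k\Big).$$
The equality is the claim, and the first inequality is the case $k=1$. The last inequality holds because a point lying in $n$ of the $I_i$ lies in at most $\min(n,k)$ of the $k$ unions. ∎

## 3. Proof of Theorem 1

### Step 1: slicing

Let $T$ be a strong contraction and let $a_1,\dots,a_N\in\mathbb R^d$. Let $K_1,\dots,K_N$ be Borel sets of finite volume whose indicators are coordinatewise decreasing. We claim that for every integer $k\ge1$,
$$\int\min\Big(\sum_i\mathbf 1_{T(a_i)+K_i},\,k\Big)\le\int\min\Big(\sum_i\mathbf 1_{a_i+K_i},\,k\Big). \tag{2}$$

The map $T$ is a composition of $d$ strong contractions, each changing only one coordinate. So we may assume that $T(x)=(\tau(x_1),x_2,\dots,x_d)$.

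On almost every line parallel to the first axis, the sections of $a_i+K_i$ and $T(a_i)+K_i$ are either both empty, or are bounded intervals of equal length centred at $a_{i,1}$ and $\tau(a_{i,1})$. Apply Lemma 2 on each such line, ignoring endpoints, and integrate over the lines. This gives (2).

### Step 2: inequality (1) in case (a)

Fix $t>0$ and put
$$K_j=\{g>jt/n\},\qquad g_n=\frac tn\sum_{j=1}^{n^2}\mathbf 1_{K_j}.$$
The sets $K_j$ are as in Step 1. Since $0\le g_n\le g$ and $g_n\to g$ pointwise, $g_n\to g$ in $L^1$.

Choose $X_n\to X$ in probability, where each $X_n$ takes finitely many values, with rational probabilities. To do so, round $X$ to a large fine grid and alter the result on an event of small probability. Then $X_n$ is uniform on a list $a_1,\dots,a_m$, with repetitions allowed, and
$$\mathbb E\,g_n(\cdot-X_n)=\frac t{mn}\sum_{i,j}\mathbf 1_{a_i+K_j}.$$
The same formula holds with $T(X_n)$ and $T(a_i)$. So (2) with $k=mn$ gives
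$$\int\min\big(\mathbb E\,g_n(\cdot-T(X_n)),\,t\big)\le\int\min\big(\mathbb E\,g_n(\cdot-X_n),\,t\big). \tag{3}$$

We have $f_{X+W}=\mathbb E\,g(\cdot-X)$. By continuity of translation in $L^1$ and bounded convergence,
$$\|\mathbb E\,g_n(\cdot-X_n)-f_{X+W}\|_1\le\|g_n-g\|_1+\mathbb E\,\|g(\cdot-X_n)-g(\cdot-X)\|_1\to0 .$$
The same holds with $T(X_n)$ and $T(X)$. Since $u\mapsto\min(u,t)$ is 1-Lipschitz, letting $n\to\infty$ in (3) gives (1).

### Step 3: inequality (1) in case (b)

As in [1], use the singular value decomposition to write $T(x)=Q_1\Lambda Q_2x+b$. Here $Q_1,Q_2$ are orthogonal and $\Lambda$ is a diagonal contraction.

The law of $W$ is invariant under orthogonal maps. So, up to isometries of $\mathbb R^d$, the vector $T(X)+W$ has the law of $\Lambda Q_2X+W$, and $X+W$ has the law of $Q_2X+W$. Isometries do not change the integrals in (1). Now apply case (a) to $Q_2X$ and $\Lambda$.

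### Step 4: majorization and entropies

Inequality (1) is a standard form of majorization. We include the deductions for completeness. Write $f=f_{X+W}$ and $\tilde f=f_{T(X)+W}$. Both have integral 1, and $(u-t)_+=u-\min(u,t)$, so (1) gives
$$\int(f-t)_+\le\int(\tilde f-t)_+\qquad(t\ge0). \tag{4}$$

Given a centred ball $B$, let $t$ be the value of $\tilde f^*$ on its boundary. Since a function and its rearrangement are equimeasurable,
$$\int_Bf^*\le t\operatorname{vol}B+\int(f-t)_+\le t\operatorname{vol}B+\int(\tilde f-t)_+=\int_B\tilde f^*.$$
Thus $f\preceq\tilde f$.

For $0<\alpha<\infty$, the entropy inequalities follow from (1), (4) and Tonelli's theorem, on putting $u=f(x)$ and $u=\tilde f(x)$ in the identities
$$\begin{aligned}
u^\alpha&=\alpha(1-\alpha)\int_0^\infty\min(u,t)\,t^{\alpha-2}\,dt&&(0<\alpha<1),\\
u^\alpha&=\alpha(\alpha-1)\int_0^\infty(u-t)_+\,t^{\alpha-2}\,dt&&(\alpha>1),\\
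u-u\log u&=\int_0^1\min(u,t)\,\frac{dt}t-\int_1^\infty(u-t)_+\,\frac{dt}t .
\end{aligned}$$
For $\alpha=0$, divide (1) by $t$ and let $t\downarrow0$. For $\alpha=\infty$, take $t=\|\tilde f\|_\infty$ in (4); if this norm is infinite there is nothing to prove. ∎

## 4. The theorem of order two

The last theorem of [1] allows every $X$ and every contraction, but only the order $\alpha=2$. It is independent of the argument above, and its proof can also be shortened. For $s>0$, the *diversity* of $Y$ is $D_2^s(Y)=1/\mathbb E\,e^{-s|Y-Y'|}$, where $Y'$ is an independent copy of $Y$.

**Proposition 3** ([1, Theorem 4.2], stated there for log-concave $g$). *Let $X$ be arbitrary, let $W$ have a radially decreasing density $g$, and let $T$ be any contraction. Then*
$$h_2(T(X)+W)\le h_2(X+W)\quad\text{and}\quad D_2^s(T(X)+W)\le D_2^s(X+W)\ \text{ for all }s>0.$$

*Proof.* A convolution of radially decreasing functions is radially decreasing. Indeed, by the layer-cake formula it suffices to check that two balls overlap at least as much when their centres are closer. Slicing parallel to the line of centres reduces this to two intervals, where it is clear.

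Hence $G=g*g$ and $G_s=G*e^{-s|\cdot|}$ are radially decreasing. Let $X'$ be an independent copy of $X$. Since $g$ is even, Tonelli's theorem gives
$$\int f_{X+W}^2=\mathbb E\,G(X-X'),\qquad \frac1{D_2^s(X+W)}=\mathbb E\,G_s(X-X').$$
Neither expectation decreases when $X-X'$ is replaced by $T(X)-T(X')$. ∎

The argument for $D_2^s$ is that of [1]. The first identity replaces their passage from diversity to $h_2$ through a limit theorem as $s\to\infty$.

**Scope.** We do not claim new proofs of the remaining special cases in [1]. These include dilations with non-symmetric noise, radially symmetric $X$, gradient maps, and the Gaussian entropy-power bounds, which have been superseded by [2].

## References

1. G. Aishwarya, I. Alam, D. Li, S. Myroshnychenko and O. Zatarain-Vera, *Entropic exercises around the Kneser–Poulsen conjecture*, Mathematika 69 (2023), 841–866. arXiv:2210.12842.
2. G. Aishwarya and D. Li, *The Kneser–Poulsen phenomena for entropy*, Int. Math. Res. Not. IMRN (2025), no. 12, rnaf140. arXiv:2409.03664.
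3. G. Aishwarya and D. Li, *Gaussian convolution, internal energies, and the Kneser–Poulsen conjecture*, arXiv:2609.07041 (2026).
4. A. Antoniadis, F. Hüffner, P. Lenzner, C. Moldenhauer and A. Souza, *Balanced interval coloring*, arXiv:1012.3932.
5. D. de Werra, *Equitable colorations of graphs*, Rev. Française Informat. Recherche Opérationnelle 5 (1971), 3–8.
6. K. Bezdek, Z. Lángi and M. Naszódi, *Selected topics from the theory of intersections of balls*, Discrete Appl. Math. 382 (2026), 60–82. arXiv:2411.10302.
7. K. Bezdek and M. Naszódi, *The Kneser–Poulsen conjecture for special contractions*, Discrete Comput. Geom. 60 (2018), 967–980. arXiv:1701.05074.
8. M. Elekes, T. Mátrai and L. Soukup, *On splitting infinite-fold covers*, arXiv:0911.2774.
9. V. Klee and S. Wagon, *Old and New Unsolved Problems in Plane Geometry and Number Theory*, Mathematical Association of America, 1991.
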